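\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diam}{diam}

\title[The $p$-Laplacian on forms in convex domains]{On global estimates for the $p$-curl system and the $p$-Laplacian on differential forms in convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the nonlinear Hodge system $d\omega=g$, $\delta(|\omega|^{p-2}\omega)=f$ for forms of any degree in an arbitrary bounded convex domain of $\R^n$, $n\ge3$. For every $p>1$ we prove that $\omega$ is bounded up to the boundary when the data belong to the Lorentz space $L^{n,1}$. The analogous result holds for the evolution problem, including the $p$-curl system, with data in $L^{n+2,1}$. We also show that the Cianchi--Maz'ya second-order estimate extends to all degrees and dimensions if and only if $p\ge3/2$. The estimates come from an integral Bernstein argument, and the failure below $3/2$ from an explicit example.
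\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the global regularity of solutions to the boundary-value problem
\begin{equation}\label{P}
\begin{cases}
d\omega=g,\qquad \delta\sigma=f,\qquad \sigma=|\omega|^{p-2}\omega&\text{ in }\Omega,\\
\nu\wedge\omega=0\quad\text{or}\quad \iota_\nu\sigma=0&\text{ on }\partial\Omega.
\end{cases}
\end{equation}
Here $p>1$, $\Omega\subset\R^n$ is a bounded convex open set with outer normal $\nu$, and the unknown $\omega$ is a $k$-form, $1\le k\le n-1$. We write $\delta$ for the codifferential and $\iota$ for the interior product. No smoothness of $\partial\Omega$ is assumed.

For $k=1$ and $g=0$, \eqref{P} is the Dirichlet or Neumann problem for the $p$-Laplacian. For $n=3$ and $k=2$ it is the system of nonlinear magnetostatics
\[
\operatorname{div}B=g,\qquad \curl H=f,\qquad H=|B|^{p-2}B,
\]
with $B\cdot\nu=0$ or $H\times\nu=0$ on the boundary. We also treat the evolution problem
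\begin{equation}\label{E}
\begin{cases}
\partial_tu+\delta(|du|^{p-2}du)=f&\text{ in }Q_T:=\Omega\times(0,T),\\
\nu\wedge u=0\quad\text{or}\quad\iota_\nu(|du|^{p-2}du)=0&\text{ on }\partial\Omega\times(0,T),\\
u(\cdot,0)=u_0&\text{ in }\Omega,
\end{cases}
\end{equation}
for $(k-1)$-forms $u$. It contains the $p$-curl system $\partial_tu+\curl(|\curl u|^{p-2}\curl u)=f$, a model for type-II superconductors in which $\curl u$ is the current density \cite{YLZ}.

For $k=1$ and $g=0$, A.~Cianchi and V.~Maz'ya showed that convexity alone yields two optimal global estimates: $f\in L^{n,1}$ implies $\omega\in L^\infty$ \cite{CM11,CM14}, and $f\in L^2$ implies $\sigma\in W^{1,2}$ \cite{CM18,CM19}. The second one is known for all $p>1$ for equations, and for $p>4-2\sqrt2$ for systems \cite{BCDM}. The question we address is whether these estimates hold for forms of higher degree. The two answers turn out to be different.

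The first estimate always holds. For every $p>1$ and every $k$ we prove
\begin{equation}\label{i1}
\|\omega\|_{L^\infty(\Omega)}\le C\Big(\|f\|_{L^{n,1}(\Omega)}^{\frac1{p-1}}+\|g\|_{L^{n,1}(\Omega)}\Big)
\end{equation}
for \eqref{P}, and
\begin{equation}\label{i2}
\|du\|_{L^\infty(Q_T)}\le2\|du_0\|_{L^\infty(\Omega)}+C\|f\|_{L^{n+2,1}(Q_T)}^{\frac{n+2}{(n+1)p-n}}
\end{equation}
for \eqref{E}, with $C$ independent of $T$. See Theorems \ref{bounded} and \ref{evol}.

The second estimate, namely
\begin{equation}\label{i3}
\|\nabla\sigma\|_{L^2(\Omega)}\le C\|f\|_{L^2(\Omega)}\qquad\text{when }g=0,
\end{equation}
holds in all degrees and dimensions if and only if $p\ge3/2$. More precisely, for $k\ge3$ it is true when $p>\frac32-\frac1{2k}$, and it can fail when $p<\frac32-\frac1k$, even in a ball. See Theorems \ref{second} and \ref{counter}. Thus, in degree $k\ge3$, a lower bound on $p$ is not just a limitation of the method.

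The regularity theory of \eqref{P} starts with K.~Uhlenbeck \cite{U}, who proved interior H\"older continuity for $f=g=0$ and $p\ge2$. C.~Hamburger \cite{H} covered all $p>1$ and smooth boundaries. S.~Sil \cite{Sil} proved interior continuity for $f\in L^{n,1}$ and $g=0$. In convex domains, \eqref{i3} for $p=2$ is the Gaffney--Friedrichs inequality, see \cite{Mi}, and an $L^\infty$ bound for a semilinear curl system was obtained in \cite{X}. The recent Calder\'on--Zygmund theory of \cite{DKM} concerns gradients. We are not aware of earlier versions of \eqref{i1}--\eqref{i3} in convex domains for $k\ge2$ and $p\ne2$.

The proofs rest on the integral Bernstein method, in which a Bochner identity is tested with a function of $|\omega|$. The differential inequality for $|\omega|$ behind it goes back to \cite{U}. The use of convexity to discard the boundary term, together with rearrangements to reach Lorentz data, is due for $k=1$ to \cite{CM11,CM14}. The combination with Stampacchia's truncations \cite{St} for evolution equations in convex domains appears in \cite{GL}. We apply the Bochner identity in bilinear form, to $\sigma$ and to the truncation $(|\omega|-\lambda)_+\omega/|\omega|$. Both are nonnegative multiples of $\omega$, so they satisfy the same boundary condition and the boundary term has a sign. Only one derivative of $\omega$ is involved. Hence no boundary H\"older theory is needed for the approximating problems, and both sources are treated at once.

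\section{Assumptions and main results}

Throughout the paper $n\ge3$, $1\le k\le n-1$, $p>1$, and $\Omega\subset\R^n$ is bounded, open and convex. We set
\[
E_\Omega=(\diam\Omega)^n/|\Omega|.
\]
Forms have coefficients in $\R^N$, $N\ge1$, and carry the Euclidean inner product. We denote by $\nabla$ the full gradient of the coefficients. With $\iota_j$ the interior product with the $j$-th coordinate vector,
\[
d=\sum_jdx_j\wedge\partial_j,\qquad \delta=-\sum_j\iota_j\partial_j .
\]
If $h^*$ is the decreasing rearrangement of $|h|$, we put $\|h\|_{L^{D,1}}=\int_0^\infty s^{\frac1D-1}h^*(s)\,ds$.

Equations are understood in the sense of distributions. For integrable $\alpha$ and $d\alpha$, the condition $\nu\wedge\alpha=0$ means that
\[
\int_\Omega\ip{d\alpha}{\varphi}=\int_\Omega\ip{\alpha}{\delta\varphi}\qquad\text{for all smooth forms $\varphi$ on }\R^n.
\]
Equivalently, $d$ commutes with the extension of $\alpha$ by zero. The condition $\iota_\nu\alpha=0$ is defined by exchanging $d$ and $\delta$. For $W^{1,2}$ forms these agree with the conditions on the trace, by Green's formula. We call (T) the first boundary condition in \eqref{P} and \eqref{E}, and (N) the second. A weak solution of \eqref{P} is a solution with $\omega\in L^p(\Omega)$.

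A pair $f,g\in L^2(\Omega)$ is \emph{admissible} if $f=\delta F$ and $g=dG$ for some $k$-forms $F,G\in L^2(\Omega)$, with $\nu\wedge G=0$ in case (T) and $\iota_\nu F=0$ in case (N). These are the usual compatibility conditions. By fact (c) of Section \ref{prel}, they are necessary for solvability.

Our first result is the global bound.

\begin{thm}\label{bounded}
Let $f,g\in L^{n,1}(\Omega)$ be admissible. Then \eqref{P}, with either boundary condition, has a unique weak solution. It satisfies \eqref{i1} with $C=C(n,p,E_\Omega)$.
\end{thm}

\begin{rem}
For $k=1$ and $g=0$ this is the estimate of \cite{CM11,CM14}. Already for the Poisson equation, $L^{n,1}$ cannot be replaced by $L^{n,q}$ with $q>1$ \cite{Ci}, and reentrant corners show that convex domains cannot be replaced by Lipschitz ones.
\end{rem}

To state the second-order estimate, let
\begin{equation}\label{Gamma}
\Gamma(p,k)=\begin{cases}\dfrac{(k+1)(p-2)^2}{p^2}&\text{if }p\le1+\frac1k,\\[2.5ex]
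\dfrac{(p-2)^2}{(p-1)^2+1/k}&\text{if }p\ge1+\frac1k.\end{cases}
\end{equation}
One has $\Gamma(p,k)<1$ exactly when $p>p_k$, where
\[
p_1=4-2\sqrt2,\qquad p_2=3-\sqrt3,\qquad p_k=\frac32-\frac1{2k}\quad(k\ge3).
\]

\begin{thm}\label{second}
Let $p>p_k$, and let $\omega$ be a weak solution of \eqref{P}, with either boundary condition, for $g=0$ and $f\in L^2(\Omega)$. Then $\sigma\in W^{1,2}(\Omega)$ and
\begin{equation}\label{so}
\big(1-\Gamma(p,k)\big)\int_\Omega|\nabla\sigma|^2\le\int_\Omega|f|^2.
\end{equation}
\end{thm}

The constant does not depend on $n$, $N$ or $\Omega$. For $k=1$ the range of $p$ is that of \cite{BCDM}. The next result goes in the opposite direction.

\begin{thm}\label{counter}
Let $k\ge2$, $N=1$ and $\Omega=\{(y,z)\in\R^{k+1}\times\R^{n-k-1}:|y|<1,\ |z|<1\}$, which is the unit ball if $n=k+1$. Assume that
\begin{equation}\label{mrange}
1\le m<\frac{k}{1+k(p-1)}.
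\end{equation}
Then there are solutions $\omega_j\in C^1(\overline\Omega)$ of \eqref{P}, with condition \textup{(N)}, $g_j=0$ and $\sigma_j$ Lipschitz, such that
\[
\|f_j\|_{L^m(\Omega)}\to0,\qquad\inf_j\|\sigma_j\|_{L^1(\Omega)}>0,\qquad\inf_j\|\nabla\sigma_j\|_{L^1(\Omega)}>0.
\]
\end{thm}

The value $m=2$ is allowed in \eqref{mrange} exactly when $p<\frac32-\frac1k$. Since $p_k<\frac32$ for every $k$, we obtain the following characterization.

\begin{cor}
Let $p>1$. Estimate \eqref{i3} holds for all $n$, $k$, all bounded convex $\Omega$ and both boundary conditions, with a constant independent of $f$, if and only if $p\ge3/2$.
\end{cor}

\begin{rem}
For a fixed degree $k$, our results do not decide \eqref{i3} when $\frac32-\frac1k\le p\le p_k$, and our counterexample concerns only condition (N). Theorem \ref{counter} with $n=3$, $k=2$, $m=1$ also shows that, for $p<3/2$, currents of arbitrarily small mass can generate a magnetic field of order one.
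\end{rem}

We turn to \eqref{E}. Let $V_r$ be the space of $(k-1)$-forms $v\in L^2(\Omega)$ with $dv\in L^r(\Omega)$ and, in case (T), $\nu\wedge v=0$. A solution of \eqref{E} is a map $u\in W^{1,2}(0,T;L^2(\Omega))$ with $u(0)=u_0$ and $du\in L^p(Q_T)$ such that, for a.e.\ $t$, $u(t)\in V_p$ and
\begin{equation}\label{weakE}
\int_\Omega\ip{\partial_tu}{v}+\ip{|du|^{p-2}du}{dv}=\int_\Omega\ip fv\qquad\text{for all }v\in V_p.
\end{equation}

\begin{thm}\label{evol}
Let $u_0\in V_\infty$ and $f\in L^{n+2,1}(Q_T)$. Then \eqref{E}, with either boundary condition, has a unique solution. It satisfies \eqref{i2} with $C=C(n,p,E_\Omega)$. If $p>p_k$, then also $|du|^{p-2}du\in L^2(0,T;W^{1,2}(\Omega))$.
\end{thm}

\begin{rem}
For $k=1$, interior gradient bounds with data in $L^{n+2,1}$ are in \cite{KM}. In convex domains, gradient bounds with data in $L^m$, $m>n+2$, were proved in \cite{BDLS} under Dirichlet conditions, and in \cite{GL} for the scalar Neumann problem with $p\ge2$. The exponent in \eqref{i2} is the one in the $L^q$ gradient estimates of \cite{GL}.
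\end{rem}

\section{Preliminary estimates via an integral Bochner identity for forms}\label{prel}

We use four standard facts.

\smallskip
(a) \emph{Density.} If $v\in L^r(\Omega)$ and $dv\in L^s(\Omega)$, with $1\le r,s<\infty$, there are smooth forms $v_j$ on $\R^n$ with $v_j\to v$ in $L^r(\Omega)$ and $dv_j\to dv$ in $L^s(\Omega)$. If $\nu\wedge v=0$, they can be taken compactly supported in $\Omega$. They are obtained by dilating about an interior point and mollifying, so they are closed in $\Omega$ if $v$ is. The same holds for $\delta$ and $\iota_\nu$.

(b) \emph{Pull-back.} If $\Psi$ is bi-Lipschitz, then $d\Psi^*\alpha=\Psi^*d\alpha$ whenever $\alpha,d\alpha\in L^2$ \cite{GKS}. Hence $\Psi^\sharp:=*^{-1}\Psi^**$ commutes with $\delta$, where $*$ is the Hodge star. If $\Psi$ is a bi-Lipschitz map of $\R^n$, then $\Psi^*$ preserves the condition $\nu\wedge\alpha=0$ and $\Psi^\sharp$ preserves $\iota_\nu\alpha=0$.

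(c) \emph{Potentials} \cite{CMc}. A closed form of positive degree in $L^2(\Omega)$ is the differential of a form in $W^{1,2}(\Omega)$. If its extension by zero is closed, and has zero integral when the degree is $n$, the potential can be taken in $W^{1,2}_0(\Omega)$. In particular, for admissible data one can choose $F,G\in W^{1,2}(\Omega)$.

(d) \emph{Integral Bochner identity}, see \cite[Chapter 5]{CDK} or \cite[Section 2.1]{Sch}. Let $\partial\Omega$ be smooth. Let $\alpha,\alpha'\in W^{1,2}(\Omega)$ be $k$-forms such that either $\nu\wedge\alpha=\nu\wedge\alpha'=0$ or $\iota_\nu\alpha=\iota_\nu\alpha'=0$. Then
\begin{equation}\label{bochner}
\int_\Omega\ip{\nabla\alpha}{\nabla\alpha'}+\int_{\partial\Omega}\mathcal B(\alpha,\alpha')=\int_\Omega\ip{d\alpha}{d\alpha'}+\ip{\delta\alpha}{\delta\alpha'}.
\end{equation}
Here $\mathcal B$ is a pointwise symmetric bilinear form on the forms satisfying the boundary condition. Its eigenvalues are sums of principal curvatures of $\partial\Omega$, so $\mathcal B\ge0$ by convexity.

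\begin{lemma}\label{orth}
Let $1<r<\infty$, and let $\alpha\in L^r(\Omega)$, $\alpha'\in L^{r'}(\Omega)$ be $k$-forms with $d\alpha=0$ and $\delta\alpha'=0$. If $\nu\wedge\alpha=0$ or $\iota_\nu\alpha'=0$, then $\int_\Omega\ip{\alpha}{\alpha'}=0$.
\end{lemma}

\begin{proof}
The Hodge star exchanges the two cases, so let $\nu\wedge\alpha=0$. By (a) we may assume that $\alpha$ is smooth, closed and compactly supported. Since $1\le k\le n-1$, the Poincar\'e lemma with compact supports gives $\alpha=d\varphi$ with $\varphi\in C_c^\infty(\Omega)$. The claim follows from $\delta\alpha'=0$.
\end{proof}

\begin{lemma}\label{sobolev}
Let $\beta\in W^{1,2}(\Omega)$ be a $k$-form with $\nu\wedge\beta=0$ or $\iota_\nu\beta=0$. Then
\[
\|\beta\|_{L^{\frac{2n}{n-2}}}\le C(n)E_\Omega\|\nabla\beta\|_{L^2},\qquad\|\beta\|_{L^1}\le C(n)E_\Omega\diam\Omega\,\|\nabla\beta\|_{L^1}.
\]
\end{lemma}

\begin{proof}
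We may assume $\nu\wedge\beta=0$ and $0\in\Omega$. Integrating coefficientwise, $\int_\Omega d(x_j\beta)=0$, that is, $dx_j\wedge\int_\Omega\beta=-\int_\Omega x_j\,d\beta$. Since $\sum_j|dx_j\wedge\xi|^2=(n-k)|\xi|^2$ for $k$-covectors $\xi$, we get
\[
\Big|\int_\Omega\beta\Big|\le C(n)\diam\Omega\int_\Omega|\nabla\beta|.
\]
Together with \cite[Lemma 7.16]{GT}, which bounds $\beta$ minus its mean, this gives
\[
|\beta(x)|\le C(n)E_\Omega\int_\Omega\frac{|\nabla\beta(y)|}{|x-y|^{n-1}}\,dy\qquad\text{for a.e. }x\in\Omega.
\]
We conclude by the Hardy--Littlewood--Sobolev inequality and by Fubini's theorem.
\end{proof}

We now regularize the relation between $\omega$ and $\sigma$. A \emph{regular law} is a map $A(\xi)=b(|\xi|)\xi/|\xi|$, $A(0)=0$, where $b$ is a piecewise $C^1$, bi-Lipschitz bijection of $[0,\infty)$. Such a map is Lipschitz and strongly monotone, and its inverse is again a regular law. We denote by $(P_A)$ problem \eqref{P} with $\sigma=A(\omega)$.

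\begin{lemma}\label{smooth}
Let $A$ be a regular law and let $f,g$ be admissible. Then $(P_A)$ has a unique solution $\omega\in L^2(\Omega)$. If $\partial\Omega$ is smooth, then $\omega\in W^{1,2}(\Omega)$.
\end{lemma}

\begin{proof}
The substitution $(\omega,\sigma,A,k)\mapsto(*\sigma,*\omega,A^{-1},n-k)$ exchanges (T) and (N), so we consider (T). Choose $F,G\in W^{1,2}(\Omega)$ by (c). Let $Z$ be the Hilbert space of closed forms $\alpha\in L^2(\Omega)$ with $\nu\wedge\alpha=0$. By strong monotonicity there is a unique $\omega\in G+Z$ such that $A(\omega)-F\perp Z$. By Lemma \ref{orth}, and since $dC^\infty_c(\Omega)\subset Z$, this is equivalent to $(P_A)$.

Let $\partial\Omega$ be smooth. Let $X\in C_c^\infty(\R^n;\R^n)$ be tangent to $\partial\Omega$, with flow $\Phi_t$. By (b) and Lemma \ref{orth},
\[
\int_\Omega\ip{(\Phi_t^\sharp-I)(\sigma-F)}{(\Phi_t^*-I)(\omega-G)}=0.
\]
The two factors differ from $\sigma\circ\Phi_t-\sigma$ and $\omega\circ\Phi_t-\omega$ by $O(|t|)$ in $L^2(\Omega)$. Since $A$ is Lipschitz and strongly monotone, it follows that $\|\omega\circ\Phi_t-\omega\|_{L^2(\Omega)}\le C|t|$. Hence $\omega,\sigma\in W^{1,2}_{\rm loc}(\Omega)$, and $\partial_X\omega,\partial_X\sigma\in L^2(\Omega)$ for every such $X$.

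Extend $\nu$ to a smooth unit field near $\partial\Omega$. The fields $\partial_j-\nu_j\partial_\nu$ are tangent to $\partial\Omega$. Thus the equations $d\omega=g$ and $\delta\sigma=f$ show that $\nu\wedge\partial_\nu\omega$ and $\iota_\nu\partial_\nu\sigma$ are square integrable near $\partial\Omega$. Finally,
\begin{align*}
c|\partial_\nu\omega|^2\le\ip{\partial_\nu\sigma}{\partial_\nu\omega}&=\ip{\nu\wedge\partial_\nu\sigma}{\nu\wedge\partial_\nu\omega}+\ip{\iota_\nu\partial_\nu\sigma}{\iota_\nu\partial_\nu\omega}\\
&\le C|\partial_\nu\omega|\big(|\nu\wedge\partial_\nu\omega|+|\iota_\nu\partial_\nu\sigma|\big),
\end{align*}
so $\partial_\nu\omega$ is square integrable as well.
\end{proof}

For $0<\eps<1$ we use the regular law
\[
A_\eps(\xi)=a_\eps(|\xi|)\xi,\qquad a_\eps(t)=\big(\min\{\max\{t,\eps\},1/\eps\}\big)^{p-2},\qquad b_\eps(t)=ta_\eps(t).
\]
We also write $A_0(\xi)=|\xi|^{p-2}\xi$ and $\kappa=\max\{p-1,\frac1{p-1}\}$. The quotient $b_\eps'/a_\eps$ takes only the values $1$ and $p-1$. Moreover,
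\begin{equation}\label{doubling}
2^{-|p-2|}a_\eps(M)\le a_\eps(t)\le2^{|p-2|}a_\eps(M)\qquad\text{for }M/2\le t\le M,
\end{equation}
\begin{equation}\label{close}
|A_\eps(\xi)-A_0(\xi)|\le\eps^{p-1}\qquad\text{for }|\xi|\le1/\eps.
\end{equation}
Given a form $\omega$ and $\lambda\ge0$, we set
\[
\rho=|\omega|,\qquad a=a_\eps(\rho),\qquad\beta_\lambda=(\rho-\lambda)_+\frac{\omega}{\rho},
\]
with $\beta_\lambda=0$ where $\rho=0$. Note that $\beta_\lambda$ is a $1$-Lipschitz function of $\omega$, and that $\beta_0=\omega$.

\begin{lemma}\label{pointwise}
Let $\omega\in W^{1,2}(\Omega)$ be a $k$-form, $\sigma=A_\eps(\omega)$ and $g=d\omega$. Then, almost everywhere,
\begin{equation}\label{pw1}
\ip{\nabla\sigma}{\nabla\beta_\lambda}-\ip{d\sigma}{d\beta_\lambda}\ge\frac a{2\kappa}|\nabla\beta_\lambda|^2-2\kappa^3a|g|^2\mathbf 1_{\{\rho>\lambda\}}.
\end{equation}
If $g=0$, then also
\begin{equation}\label{pw2}
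|d\sigma|^2\le\Gamma(p,k)|\nabla\sigma|^2.
\end{equation}
\end{lemma}

\begin{proof}
We have $\nabla\beta_\lambda=0$ a.e.\ on $\{\rho\le\lambda\}$ and $\nabla\sigma=0$ a.e.\ on $\{\rho=0\}$. Where $\rho>0$ put $e=\omega/\rho$ and $\partial_je=(\partial_j\omega-e\,\partial_j\rho)/\rho$, so that $\ip{\partial_je}{e}=0$. Let $\tau=d\rho\wedge e$, and write $|\tau|^2=\mu|\nabla\rho|^2$ with $\mu\in[0,1]$. We abbreviate $b'=b_\eps'(\rho)$. The jumps of $b_\eps'$ play no role, because $\nabla\rho=0$ a.e.\ on each level set of $\rho$.

On $\{\rho>\lambda\}$ let $\theta=1-\lambda/\rho\in(0,1]$. The chain rule gives
\begin{gather*}
\ip{\nabla\sigma}{\nabla\beta_\lambda}=b'|\nabla\rho|^2+a\theta\rho^2|\nabla e|^2,\qquad|\nabla\beta_\lambda|^2=|\nabla\rho|^2+\theta^2\rho^2|\nabla e|^2,\\
d\sigma=(b'-a)\tau+ag,\qquad d\beta_\lambda=(1-\theta)\tau+\theta g.
\end{gather*}
With $s=(1-\theta)\mu\in[0,1]$, the left-hand side of \eqref{pw1} is therefore
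\[
\big((1-s)b'+sa\big)|\nabla\rho|^2+a\theta\rho^2|\nabla e|^2-\big(\theta(b'-a)+(1-\theta)a\big)\ip\tau g-a\theta|g|^2 .
\]
Since $a/\kappa\le b'\le\kappa a$, this is at least $\frac a\kappa|\nabla\beta_\lambda|^2-\kappa a|\nabla\rho||g|-a|g|^2$. Young's inequality gives \eqref{pw1}.

Now let $g=0$. Then $d\sigma=(b'-a)\tau$, so we may assume $\tau\ne0$ and $b'=(p-1)a$. We need a refined Kato inequality, in the spirit of \cite{SW} and, for $k=1$, of \cite{BCDM}. From $d\omega=0$ we get $\tau=-\rho\sum_jdx_j\wedge\partial_je$. Hence
\[
|\tau|^2=-\rho\sum_j\big\langle\partial_je,\ \iota_j\tau-\ip{\iota_j\tau}{e}e\big\rangle .
\]
We have $\sum_j|\iota_j\tau|^2=(k+1)|\tau|^2$. Also $\sum_j\partial_j\rho\,\ip{\iota_j\tau}{e}=|\tau|^2$, whence $\sum_j\ip{\iota_j\tau}{e}^2\ge\mu|\tau|^2$. The Cauchy--Schwarz inequality now yields $|\tau|^2\le(k+1-\mu)\rho^2|\nabla e|^2$. Consequently
\[
|\nabla\sigma|^2=a^2\big((p-1)^2|\nabla\rho|^2+\rho^2|\nabla e|^2\big)\ge a^2|\tau|^2\Big(\frac{(p-1)^2}\mu+\frac1{k+1-\mu}\Big).
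\]
Over $0<\mu\le1$, the last bracket is smallest at $\mu=\min\{1,(k+1)(p-1)/p\}$. Its minimum is $p^2/(k+1)$ if $p\le1+\frac1k$, and $(p-1)^2+\frac1k$ otherwise. Since $|d\sigma|^2=(p-2)^2a^2|\tau|^2$, this proves \eqref{pw2}.
\end{proof}

All the positive results follow from the next proposition, where $\Omega$ is an arbitrary bounded convex domain.

\begin{prop}\label{key}
Let $f,g$ be admissible and let $\omega$ solve $(P_{A_\eps})$. Then $\omega,\sigma\in W^{1,2}(\Omega)$. For every $\lambda\ge0$ one has $\nu\wedge\beta_\lambda=0$ in case \textup{(T)}, $\iota_\nu\beta_\lambda=0$ in case \textup{(N)}, and
\begin{equation}\label{bern}
\frac1{2\kappa}\int_\Omega a|\nabla\beta_\lambda|^2\le\int_\Omega\ip f{\delta\beta_\lambda}+2\kappa^3\int_{\{\rho\ge\lambda\}}a|g|^2 .
\end{equation}
If $g=0$ and $p>p_k$, then $\sigma=A_\eps(\omega)$ satisfies \eqref{so}.
\end{prop}

\begin{proof}
As soon as $\omega\in W^{1,2}(\Omega)$, the trace of $\sigma$ is a positive multiple of the trace of $\omega$, and that of $\beta_\lambda$ is a nonnegative multiple of it. So these three forms satisfy the same boundary condition.

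Suppose first that $\partial\Omega$ is smooth. Then $\omega\in W^{1,2}(\Omega)$ by Lemma \ref{smooth}, and $\mathcal B(\sigma,\beta_\lambda)\ge0$. Identity \eqref{bochner} for the pair $(\sigma,\beta_\lambda)$ and \eqref{pw1} give \eqref{bern}. The same identity for the pair $(\sigma,\sigma)$ and \eqref{pw2} give \eqref{so}.

In general, let $\Omega_j$ be an increasing sequence of smooth convex domains with union $\Omega$, and assume $0\in\Omega_1$. Let $\gamma_j$ and $\gamma$ be the Minkowski functionals of $\Omega_j$ and $\Omega$. Then $\gamma_j\to\gamma$ locally uniformly and, by convexity, $\nabla\gamma_j\to\nabla\gamma$ a.e. The maps
\[
\Psi_j(x)=\frac{\gamma_j(x)}{\gamma(x)}\,x
\]
are uniformly bi-Lipschitz on $\R^n$ and send $\Omega_j$ onto $\Omega$. They tend to the identity, and $D\Psi_j\to I$ a.e. Hence $\Psi_j^*$ and $\Psi_j^\sharp$ are uniformly bounded on $L^2(\R^n)$. They converge strongly to the identity, as one checks on continuous forms with compact support.

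Extend all forms by zero, and set
\[
G_j=\Psi_j^*\omega,\qquad g_j=\Psi_j^*g,\qquad F_j=\Psi_j^\sharp\sigma,\qquad f_j=\Psi_j^\sharp f .
\]
By (b), the pair $f_j,g_j$ is admissible on $\Omega_j$, with potentials $F_j,G_j$. Let $\omega_j$ be the corresponding solution of $(P_{A_\eps})$ on $\Omega_j$. Lemma \ref{orth} gives $\int_{\Omega_j}\ip{A_\eps(\omega_j)-F_j}{\omega_j-G_j}=0$. Therefore
\[
\|\omega_j-G_j\|_{L^2}\le C_\eps\|A_\eps(G_j)-F_j\|_{L^2}\to0 .
\]
So $\omega_j\to\omega$ in $L^2(\Omega)$ and, along a subsequence, a.e.

Inequality \eqref{bern} on $\Omega_j$ with $\lambda=0$ bounds $\|\nabla\omega_j\|_{L^2(\Omega_j)}$ independently of $j$. Thus $\omega,\sigma\in W^{1,2}(\Omega)$. With obvious notation,
\[
\mathbf 1_{\Omega_j}\nabla\sigma_j\rightharpoonup\nabla\sigma,\qquad\mathbf 1_{\Omega_j}\nabla\beta_{\lambda,j}\rightharpoonup\nabla\beta_\lambda\qquad\text{in }L^2(\Omega),
\]
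while $a_\eps(\rho_j)\to a$ boundedly a.e., and $f_j\to f$, $g_j\to g$ in $L^2(\Omega)$. The left-hand sides of \eqref{bern} and \eqref{so} are lower semicontinuous under these convergences, and the terms containing $f_j$ converge. By Fatou's lemma,
\[
\limsup_j\int_{\{\rho_j\ge\lambda\}}a_\eps(\rho_j)|g_j|^2\le\int_{\{\rho\ge\lambda\}}a|g|^2 .
\]
Both inequalities pass to the limit.
\end{proof}

\section{Global boundedness for data in $L^{n,1}$}

We use the following Lorentz-space version of Stampacchia's lemma.

\begin{lemma}\label{stamp}
Let $D>2$ and $\frac1r=\frac12-\frac1D$. Let $\rho$ and $h$ be measurable functions on a set $U$ of finite Lebesgue measure, with $h\in L^{D,1}(U)$. Suppose that
\[
\|(\rho-\lambda)_+\|_{L^r(U)}\le\|h\|_{L^2(\{\rho\ge\lambda\})}\qquad\text{for all }\lambda>\lambda_0 .
\]
Then $\rho\le\lambda_0+C(D)\|h\|_{L^{D,1}(U)}$ a.e.
\end{lemma}

\begin{proof}
Approaching a level from above, we see that the hypothesis holds for all $\lambda\ge\lambda_0$, with $\{\rho>\lambda\}$ in place of $\{\rho\ge\lambda\}$. We may assume $h\not\equiv0$. Put
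\[
s_j=2^{-j}|U|,\qquad H_j=\Big(\int_0^{s_j}(h^*)^2\Big)^{1/2},\qquad\lambda_{j+1}=\lambda_j+s_{j+1}^{-1/r}H_j .
\]
If $|\{\rho>\lambda_j\}|\le s_j$, then $\|(\rho-\lambda_j)_+\|_{L^r}\le H_j$, and Chebyshev's inequality gives $|\{\rho>\lambda_{j+1}\}|\le s_{j+1}$. By induction, $\rho\le\lim_j\lambda_j$ a.e. Since $H_j\le\sum_{l>j}s_l^{1/2}h^*(s_l)$, exchanging the sums gives
\[
\lim_j\lambda_j-\lambda_0\le C\sum_{l\ge1}s_l^{\frac12-\frac1r}h^*(s_l)\le C\|h\|_{L^{D,1}(U)} .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{bounded}]
If $\omega,\omega'$ are weak solutions, Lemma \ref{orth} gives $\int_\Omega\ip{A_0(\omega)-A_0(\omega')}{\omega-\omega'}=0$. Hence $\omega=\omega'$.

Let $\omega_\eps$ solve $(P_{A_\eps})$, and define $\rho$, $a$, $\beta_\lambda$ from it. We have $|\delta\beta_\lambda|\le\sqrt n|\nabla\beta_\lambda|$, and $\nabla\beta_\lambda=0$ a.e.\ on $\{\rho\le\lambda\}$. So \eqref{bern} and Young's inequality give
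\begin{equation}\label{cacc}
\int_\Omega a|\nabla\beta_\lambda|^2\le C(n,p)\int_{\{\rho\ge\lambda\}}\Big(\frac{|f|^2}a+a|g|^2\Big).
\end{equation}
Recall that $|\beta_\lambda|=(\rho-\lambda)_+$. For fixed $\eps$, the weight $a$ lies between two positive constants. Thus \eqref{cacc}, Lemma \ref{sobolev} and Lemma \ref{stamp} with $D=n$ show that $M:=\|\omega_\eps\|_{L^\infty}$ is finite.

We now repeat the argument with constants $C=C(n,p,E_\Omega)$. Assume $M>0$. For $\lambda>M/2$, \eqref{doubling}, \eqref{cacc} and Lemma \ref{sobolev} yield
\[
\|(\rho-\lambda)_+\|_{L^{\frac{2n}{n-2}}}\le C\Big\|\frac{|f|}{a_\eps(M)}+|g|\Big\|_{L^2(\{\rho\ge\lambda\})}.
\]
By Lemma \ref{stamp},
\[
\frac M2\le C\Big(\frac{\|f\|_{L^{n,1}}}{a_\eps(M)}+\|g\|_{L^{n,1}}\Big).
\]
Hence either $M\le C\|g\|_{L^{n,1}}$ or $b_\eps(M)\le C\|f\|_{L^{n,1}}$. The function $b_\eps$ is increasing and equals $t^{p-1}$ on $[\eps,1/\eps]$. So, for all small $\eps$,
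\begin{equation}\label{unif}
\|\omega_\eps\|_{L^\infty}\le\eps+C\Big(\|f\|_{L^{n,1}}^{\frac1{p-1}}+\|g\|_{L^{n,1}}\Big).
\end{equation}

By Lemma \ref{orth}, $\int_\Omega\ip{A_\eps(\omega_\eps)-A_{\eps'}(\omega_{\eps'})}{\omega_\eps-\omega_{\eps'}}=0$. Together with \eqref{close} and \eqref{unif}, this gives
\[
\int_\Omega\ip{A_0(\omega_\eps)-A_0(\omega_{\eps'})}{\omega_\eps-\omega_{\eps'}}\to0\qquad\text{as }\eps,\eps'\to0 .
\]
The map $A_0$ is continuous and strictly monotone, and the forms $\omega_\eps$ are uniformly bounded. Hence they converge in measure, and so in $L^2$, to a bounded form $\omega$, and $A_\eps(\omega_\eps)\to A_0(\omega)$ in $L^2$. The limit solves \eqref{P} and satisfies \eqref{i1}.
\end{proof}

\section{Second-order estimates and the exponent $3/2$}

\begin{proof}[Proof of Theorem \ref{second}]
Suppose first that $f$ is bounded. By the previous proof, $\sigma$ is the $L^2$ limit of $A_\eps(\omega_\eps)$. Then \eqref{so} follows from Proposition \ref{key} by lower semicontinuity.

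In general, by (a) there are smooth forms $F_j$, compactly supported in $\Omega$ in case (N), such that $F_j\to\sigma$ in $L^{p'}$ and $f_j:=\delta F_j\to f$ in $L^2$. Let $\omega_j$ solve \eqref{P} with data $(f_j,0)$, and let $\sigma_j=A_0(\omega_j)$. By Lemma \ref{orth}, $\sigma_j-F_j$ is orthogonal to both $\omega_j$ and $\omega$. Hence $\|\omega_j\|_{L^p}^{p-1}\le\|F_j\|_{L^{p'}}$, and
\[
\int_\Omega\ip{\sigma_j-\sigma}{\omega_j-\omega}=\int_\Omega\ip{F_j-\sigma}{\omega_j-\omega}\to0 .
\]
By strict monotonicity, $\omega_j\to\omega$ and $\sigma_j\to\sigma$ a.e.\ along a subsequence. The forms $\sigma_j$ satisfy \eqref{so} with $f_j$, so they are bounded in $W^{1,2}(\Omega)$ by Lemma \ref{sobolev}. They converge weakly to $\sigma$, and \eqref{so} follows.
\end{proof}

The example for Theorem \ref{counter} is modeled on Dirac's monopole. The pull-back of the volume form of $S^k$ under $y\mapsto y/|y|$ solves the homogeneous system away from $y=0$. It has nonzero flux, so it has no closed extension. We send the flux back through a cone of aperture $\eps$. In that cone $|\omega|$ is of order $\eps^{-k}$, but $|\sigma|$ is only of order $\eps^{-k(p-1)}$.

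\begin{proof}[Proof of Theorem \ref{counter}]
Put $P=p-1$; by \eqref{mrange}, $P<1$. Write $r=|y|$ and $\Pi(y)=y/r$. Let $\phi\in[0,\pi]$ be the distance from the north pole of $S^k$. The volume form of $S^k$ is $\mathrm{vol}_k=\sin^{k-1}\phi\,d\phi\wedge\mathrm{vol}_{k-1}$.

\emph{Step 1: the angular profile.} Fix a smooth nonincreasing function $\chi$ with $\chi=1$ on $[0,\frac12]$ and $\chi=0$ on $[1,\infty)$. For $0<\eps<1$ and $L>0$, define on $S^k$
\[
s=1-L\chi(\phi/\eps),\qquad h=|s|^{1/P}\operatorname{sign}s .
\]
The integral of $h$ is continuous in $L$, is positive for $L\le1$, and tends to $-\infty$ as $L\to\infty$. Choose $L>1$ so that it vanishes. Since $h\le1$, we have $(L-1)^{1/P}|\{\phi<\eps/2\}|\le|S^k|$. Thus $L\le C\eps^{-kP}$, and
\begin{equation}\label{cost}
\int_{S^k}|\nabla s|^m\le C\eps^{k-m(1+kP)},
\end{equation}
with $C$ independent of $\eps$.

Let $I(\phi)=\int_0^\phi h(\vartheta)\sin^{k-1}\vartheta\,d\vartheta$ and $\psi=I(\phi)\,\mathrm{vol}_{k-1}$. We have $I(0)=I(\pi)=0$, and $h$ is of class $C^1$ and constant near each pole. Hence $\psi$ is a $C^1$ form on $S^k$, and $d\psi=h\,\mathrm{vol}_k$. The function $h$ is nondecreasing in $\phi$, negative near $0$ and positive near $\pi$. So $I<0$ on $(0,\pi)$, and
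\begin{equation}\label{hpsi}
|\psi|+|h|\ge c_\eps>0,\qquad|\nabla h|\le C_\eps|h|^{1-P}\qquad\text{on }S^k.
\end{equation}

\emph{Step 2: the core.} Fix an integer $l\ge1/P$, and let
\[
\zeta(r)=c\int_0^r\big[(t-\tfrac12)_+(1-t)_+\big]^l\,dt,
\]
with $c$ such that $\zeta=1$ on $[1,\infty)$. Then $\zeta\in C^2$, and
\begin{equation}\label{zeta}
|\zeta''|\le C(\zeta')^{1-P},\qquad\zeta'\le C\zeta^{1-P}.
\end{equation}
Define a closed $C^1$ form on $\R^{k+1}$ by
\[
\widehat\omega=d\big(\zeta(r)\,\Pi^*\psi\big)=\zeta'\,dr\wedge\Pi^*\psi+\zeta\,\Pi^*(h\,\mathrm{vol}_k).
\]
It vanishes for $r\le\frac12$. The two terms are orthogonal, so for $\frac12\le r\le2$ the norm $|\widehat\omega|$ is comparable to $\zeta'|\psi|+\zeta|h|$. In the same region, the lower bound in \eqref{hpsi} gives
\[
|\nabla\widehat\omega|\le C_\eps\big(|\zeta''||\psi|+\zeta'(|\psi|+|h|)+\zeta|\nabla h|+\zeta|h|\big).
\]
By \eqref{hpsi} and \eqref{zeta}, each term on the right is at most $C_\eps|\widehat\omega|^{1-P}$. Thus $\widehat\sigma=A_0(\widehat\omega)$ has bounded gradient on $\{r\le2,\ \widehat\omega\ne0\}$. As $\widehat\sigma$ is continuous and vanishes with $\widehat\omega$, it is Lipschitz on $\{r\le2\}$.

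\emph{Step 3: scaling.} For $0<t<\frac12$, let $\omega$ be the pull-back of $\widehat\omega$ under $(y,z)\mapsto y/t$. Put $\sigma=A_0(\omega)$ and $f=\delta\sigma$. The coefficients of $\sigma$ are those of $t^{-kP}\widehat\sigma(y/t)$, so
\[
|f|\le C_\eps t^{-1-kP}\qquad\text{for }r\le t.
\]
For $r\ge t$ we have $\omega=\Pi^*(h\,\mathrm{vol}_k)$, and hence
\[
*\sigma=\pm s(y/r)\,r^{-kP}\,dr\wedge dz_1\wedge\dots\wedge dz_{n-k-1},\qquad|f|=r^{-1-kP}|\nabla s|(y/r).
\]
Thus $\sigma$ is Lipschitz on $\Omega$. It contains no $dr$ on $\{|y|=1\}$ and no $dz_i$ anywhere, so $\iota_\nu\sigma=0$ on $\partial\Omega$. By \eqref{mrange} and \eqref{cost},
\[
\int_\Omega|f|^m\le C\eps^{k-m(1+kP)}+C_\eps t^{k+1-m(1+kP)},
\]
and both exponents are positive. Choosing first $\eps$ and then $t$ small, we make $\|f\|_{L^m}$ arbitrarily small.

On the other hand, $|\sigma|\ge1$ on the fixed set $\Omega\cap\{r>\frac12,\ \phi>1\}$. This bounds $\|\sigma\|_{L^1}$ from below, and Lemma \ref{sobolev} then bounds $\|\nabla\sigma\|_{L^1}$ from below.
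\end{proof}

\section{The evolution problem}

\begin{proof}[Proof of Theorem \ref{evol}]
Uniqueness follows by testing \eqref{weakE} with the difference of two solutions.

\emph{Step 1: approximation.} Let $\mathcal E_\eps(v)=\int_\Omega\int_0^{|dv|}b_\eps(s)\,ds\,dx$ for $v\in V_2$, and $\mathcal E_\eps=+\infty$ elsewhere in $L^2(\Omega)$. This functional is convex and lower semicontinuous. By \cite[Th\'eor\`eme 3.6]{B}, its gradient flow with source $f$ and initial datum $u_0$ has a solution $u_\eps\in W^{1,2}(0,T;L^2(\Omega))$, and
\begin{equation}\label{energy}
\|\partial_tu_\eps\|_{L^2(Q_t)}^2+2\mathcal E_\eps(u_\eps(t))\le2\mathcal E_\eps(u_0)+\|f\|_{L^2(Q_T)}^2\qquad(0\le t\le T).
\end{equation}
The right-hand side is bounded as $\eps\to0$. For a.e.\ $t$, \eqref{weakE} holds with $A_\eps$ and $V_2$ in place of $A_0$ and $V_p$. Thus $\omega(t)=du_\eps(t)$ solves $(P_{A_\eps})$ with the admissible data $(f-\partial_tu_\eps,0)$. Proposition \ref{key} gives
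\begin{equation}\label{slice}
\int_\Omega\ip{\partial_tu_\eps}{\delta\beta_\lambda}+\frac1{2\kappa}\int_\Omega a|\nabla\beta_\lambda|^2\le\int_\Omega\ip f{\delta\beta_\lambda}\qquad\text{for a.e. }t.
\end{equation}
The choice $\lambda=0$ shows that $\omega\in L^2(0,T;W^{1,2}(\Omega))$.

\emph{Step 2: the time derivative.} Let $\lambda\ge\|du_0\|_{L^\infty}$, and set $u_\eps(t)=u_0$ for $t<0$. The function $\xi\mapsto\frac12(|\xi|-\lambda)_+^2$ is convex, and its gradient at $\omega$ is $\beta_\lambda$. Hence, for $h>0$ and a.e.\ $s>0$,
\[
\frac12\int_\Omega\big(|\beta_\lambda(s)|^2-|\beta_\lambda(s-h)|^2\big)\le\int_\Omega\ip{\beta_\lambda(s)}{\omega(s)-\omega(s-h)}=\int_\Omega\ip{\delta\beta_\lambda(s)}{u_\eps(s)-u_\eps(s-h)}.
\]
The integration by parts is justified by (a), since $\nu\wedge u_\eps=0$ in case (T) and $\iota_\nu\beta_\lambda=0$ in case (N). We integrate over $s\in(0,t)$, divide by $h$ and let $h\to0$. Since $\beta_\lambda=0$ at negative times,
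\[
\frac12\int_\Omega|\beta_\lambda(t)|^2\le\iint_{Q_t}\ip{\partial_tu_\eps}{\delta\beta_\lambda}\qquad\text{for a.e. }t.
\]
With \eqref{slice} and Young's inequality we obtain
\begin{equation}\label{pcacc}
\esssup_{0<t<T}\int_\Omega|\beta_\lambda|^2+\iint_{Q_T}a|\nabla\beta_\lambda|^2\le C(n,p)\iint_{\{\rho>\lambda\}}\frac{|f|^2}a .
\end{equation}

\emph{Step 3: the bound.} Let $r=2(n+2)/n$, so that $\frac1r=\frac12-\frac1{n+2}$. By H\"older's inequality and Lemma \ref{sobolev},
\[
\iint_{Q_T}|\beta_\lambda|^r\le C\Big(\esssup_{0<t<T}\int_\Omega|\beta_\lambda|^2\Big)^{2/n}\iint_{Q_T}|\nabla\beta_\lambda|^2 .
\]
Here and below $C=C(n,p,E_\Omega)$. If $a\ge a_0>0$ on $\{\rho>\lambda\}$, then \eqref{pcacc} gives
\[
\|(\rho-\lambda)_+\|_{L^r(Q_T)}\le Ca_0^{-\frac{n+1}{n+2}}\|f\|_{L^2(\{\rho>\lambda\})}.
\]
Taking $a_0=\inf a_\eps$ and applying Lemma \ref{stamp} with $D=n+2$, we find that $M:=\|du_\eps\|_{L^\infty(Q_T)}$ is finite.

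Suppose that $M>2\|du_0\|_{L^\infty}$. For $\lambda>M/2$ we may take $a_0=2^{-|p-2|}a_\eps(M)$, by \eqref{doubling}. Lemma \ref{stamp} with $\lambda_0=M/2$ then yields
\[
M^{\frac1{n+2}}\,b_\eps(M)^{\frac{n+1}{n+2}}=M\,a_\eps(M)^{\frac{n+1}{n+2}}\le C\|f\|_{L^{n+2,1}(Q_T)}.
\]
The left-hand side is increasing in $M$, and it equals $M^{\frac{(n+1)p-n}{n+2}}$ for $M\in[\eps,1/\eps]$. Therefore, for all small $\eps$,
\begin{equation}\label{punif}
\|du_\eps\|_{L^\infty(Q_T)}\le\eps+2\|du_0\|_{L^\infty}+C\|f\|_{L^{n+2,1}(Q_T)}^{\frac{n+2}{(n+1)p-n}}.
\end{equation}

\emph{Step 4: the limit.} Test the equations for $u_\eps$ and $u_{\eps'}$ with $u_\eps-u_{\eps'}$. By \eqref{close} and \eqref{punif},
\[
\sup_{0\le t\le T}\|u_\eps(t)-u_{\eps'}(t)\|_{L^2}^2+\iint_{Q_T}\ip{A_0(du_\eps)-A_0(du_{\eps'})}{du_\eps-du_{\eps'}}\to0
\]
as $\eps,\eps'\to0$. So $u_\eps\to u$ in $C([0,T];L^2(\Omega))$ for some $u$. As in the proof of Theorem \ref{bounded}, $du_\eps\to du$ and $A_\eps(du_\eps)\to A_0(du)$ in $L^2(Q_T)$. By \eqref{energy}, $\partial_tu_\eps\rightharpoonup\partial_tu$ in $L^2(Q_T)$.

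It follows that $u(t)\in V_p$ for a.e.\ $t$, and that \eqref{weakE} holds for a.e.\ $t$ for each smooth $v\in V_p$. By (a), a countable family of such forms is dense in $V_p$. Hence $u$ solves \eqref{E}, and \eqref{i2} follows from \eqref{punif}. If $p>p_k$, we apply Theorem \ref{second} to $du(t)$ with datum $f-\partial_tu$ and integrate in time. This gives the last assertion.
\end{proof}

\end{document}
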